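# How many Schmidt-like eigenvalues of a Gaussian β-ensemble are independent?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint law of $k$ Schmidt-like variables $w_j=nx_j^2/\sum_i x_i^2$, where the $x_j$ are the unordered eigenvalues of an $n\times n$ Gaussian $\beta$-ensemble. A single such variable is known to have a Marčenko–Pastur limit. For every $\beta>0$ we prove that $k$ of them approach independent Marčenko–Pastur variables in total variation when $k\le n^{\alpha-\delta}$, where $\alpha=\min(1/2,4/\beta)$ and $\delta>0$. The exponent is optimal: for $k\ge n^{\alpha+\delta}$ the distance tends to one. The threshold therefore changes character at $\beta=8$.

## 1. Introduction

Dividing the eigenvalues of a Gaussian matrix by their Euclidean norm produces the fixed-trace ensemble of Rosenzweig, which Le Caër and Delannay [1] extended to all $\beta>0$. Zhou, Liu and Qian [2] proved the weak convergence of its level density to the semicircle. Pato and Oshanin [3] considered the squares

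$$w_j=\frac{n x_j^2}{\sum_i x_i^2},\qquad P(x_1,\dots,x_n)\propto e^{-\frac\beta2\sum x_j^2}\prod_{i<j}|x_i-x_j|^\beta .$$

They computed the law of $w_1$ exactly for $\beta=2$, and obtained for every $\beta$ the limit

$$\mathrm{MP}(dw)=\frac1{2\pi}\sqrt{\frac{4-w}{w}}\;\mathbf 1_{(0,4)}(w)\,dw .$$

Finer results are available for a fixed number of levels. Götze and Gordin [4] found the bulk correlations of the fixed-trace unitary ensemble. For the unconstrained ensemble with even $\beta$, Desrosiers and Forrester [5] found density oscillations of relative size $n^{-2/\beta}$. The decay of correlations in the bulk limit $\mathrm{Sine}_\beta$ was bounded in [6, 7], and Assiotis [8] recently determined the leading term of the pair correlation.

Here we ask how many of the $w_j$ obey the limit law jointly. Such questions were studied for coordinates on a sphere by Diaconis and Freedman [9], and for regular mean-field models by Ben Arous and Zeitouni [10]. In spectral terms, we ask when a randomly incomplete spectrum [11] is indistinguishable from independent points. We know of no earlier answer for $\beta$-ensembles. Put

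$$d_{n,k}=d_{\rm TV}\big(\mathrm{Law}(w_1,\dots,w_k),\ \mathrm{MP}^{\otimes k}\big),\qquad \alpha=\min\Big(\frac12,\frac4\beta\Big).$$

**Theorem.** *Fix $\beta>0$ and $\delta>0$. For all $1\le k\le n$,*

$$d_{n,k}\le C_{\beta,\delta}\,n^{\delta}\,(k/n^{\alpha})^{1/2}.\tag{1}$$

*If $n^{\alpha+\delta}\le k\le n$, then $d_{n,k}\to1$ as $n\to\infty$.*

The case $k=1$ already strengthens the limit of [3] to total variation with a rate. For $\beta\ge8$ we also show that this rate is exact: $d_{n,1}=n^{-2/\beta+o(1)}$.

Section 2 derives an exact identity and a correlation bound at finite $n$. Section 3 proves (1), and section 4 proves the converse. Section 5 summarizes the results.

## 2. Density correlations for arbitrary β

### 2.1. Notation and standard facts

Let $\lambda_1<\dots<\lambda_n$ be the ordered values of $\sqrt{2n}\,x_j$. Their law $\mu$ has weight $e^{-\beta\sum\lambda_j^2/4n}\prod|\lambda_i-\lambda_j|^\beta$. Set

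$$\kappa(x)=\sqrt{(1-x^2/4n^2)_+},\qquad \rho=\frac\kappa\pi,\qquad F(x)=\int_{-\infty}^x\rho,\qquad y_j=F(\lambda_j),\qquad r^2=\frac1{n^3}\sum_j\lambda_j^2 .$$

The Schmidt-like variables are the numbers $(\lambda_j/nr)^2$ in random order. The radius $r$ is independent of $\lambda/r$, and $\beta n^2r^2/2$ is chi-squared with $n+\beta n(n-1)/2$ degrees of freedom.

Fix a small $\varepsilon>0$, put $K=n^\varepsilon$, and take $n$ large. Constants $c,C$ may depend on $\beta$ and $\varepsilon$. We write $X\prec Y$ if $|X|\le CK^{C_0}Y$ with $C_0$ depending on $\beta$ only. *Negligible* means smaller than every power of $n$. Throughout, $\chi$ is a smooth even cutoff, equal to $1$ on $[-3,3]$ and supported in $[-4,4]$.

We use the rigidity theorem of Bourgade, Erdős and Yau [12, Theorem 2.4]. In our units it says that, for all $\beta,\varepsilon'>0$,

$$\mu\Big(|\lambda_j-F^{-1}(j)|>n^{1/3+\varepsilon'}\min(j,n+1-j)^{-1/3}\Big)\le e^{-n^c}.$$

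Consequently the convex sets $\mathcal G_l=\{|y_j-j|\le lK\text{ for all }j\}$, $l=1,2,3$, have negligible complements. So does $\{|r-1|\le K/n\}$. On $\mathcal G_3$ the counting function is within $3K+1$ of $F$, so

$$\Big|\sum_j f(\lambda_j)-\int f\rho\Big|\le CK\int|df| .\tag{2}$$

For $t\in(0,n)$ write $\hat t=\min(t,n-t)$, $x_0=F^{-1}(t)$ and $\kappa_0=\kappa(x_0)$. The *local coordinate* at $t$ is $\xi=\kappa_0(x-x_0)$, and $\xi_j$ is its value at $\lambda_j$. The formula for $\kappa$ gives

$$\hat t\asymp n\kappa_0^3,\qquad |\kappa(x)^2/\kappa_0^2-1|\le C|\xi|/\hat t .\tag{3}$$

Moreover, $F^{-1}$ is analytic within distance $c\hat t$ of $t$, with derivative of order $1/\kappa_0$.

If $x\mapsto x+v(x)$ is an increasing diffeomorphism, then $\mathbb EG(\lambda)=\mathbb E[G(\lambda+v(\lambda))J_v]$, where

$$J_v=\prod_{i<j}(1+q_{ij})^\beta\prod_j\big(1+v'(\lambda_j)\big)e^{-\beta(2\lambda_jv_j+v_j^2)/4n},\qquad v_j=v(\lambda_j),\quad q_{ij}=\frac{v_i-v_j}{\lambda_i-\lambda_j}.\tag{4}$$

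For a vector field $V$ put $\operatorname{div}V=\sum\partial_jV_j+V\cdot\nabla\log\mu$. Integration by parts gives $\mathbb E[G\operatorname{div}V]=-\mathbb E[V\cdot\nabla G]$. These identities underlie Johansson's method [13].

### 2.2. An exact identity

Averaged ratios of characteristic polynomials are known to satisfy equations of Calogero type; see Desrosiers and Liu [14]. We use a ratio of modulus one. For $z=x-\mathrm i\eta$ with $\eta>0$, let

$$\Psi(z)=e^{-z^2/4n}\prod_j(z-\lambda_j),\qquad R=\frac{\Psi(z)}{\Psi(\bar z)},\qquad U=R-1,\qquad \mathfrak d=\partial_x+\mathrm i\partial_\eta=2\partial_z .$$

For $B=\prod_j(z-\lambda_j)/(\bar z-\lambda_j)$, partial fractions give

$$\operatorname{div}\Big(\frac B{z-\lambda_j}\Big)_j=\frac\beta2\Big(B_{zz}-\frac znB_z+B\Big)+\frac{B_z+B_{\bar z}}{\bar z-z}.$$

Restoring the Gaussian factors, we get

$$\frac8\beta\operatorname{div}\Big(\frac R{z-\lambda_j}\Big)_j=\mathcal MR,\qquad \mathcal M=\mathfrak d^2-\frac{4\mathrm i}{\beta\eta}\partial_x+p,\qquad p=4-\frac{z^2}{n^2}+\frac{2-4/\beta}n .\tag{5}$$

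The transpose $\mathcal M^t$ differs only in the sign of the middle term.

Let $T(x,\eta)$ be smooth, Schwartz in $x$, with $\partial_\eta T=O(|\log\eta|)$ in each Schwartz seminorm as $\eta\to0$. Put $\tau=T(\cdot,0)$, and let $\tau_-$ be the part of $\tau$ made of the waves $e^{-\mathrm i\omega x}$ with $\omega>0$. Then

$$\Gamma(\eta)=\mathrm i\int(T\mathfrak dU-U\mathfrak dT)\,dx\qquad\text{satisfies}\qquad \Gamma'(\eta)=\int(T\mathcal MU-U\mathcal M^tT)\,dx .$$

To compute $\Gamma(0+)$, note that

$$|U|\le\sum_j\frac{2\eta}{|z-\lambda_j|}+\frac{\eta|x|}n,\qquad \mathfrak dU=2\sum_j\frac{R_j}{\bar z-\lambda_j}-\frac znR,\tag{6}$$

where $R_j$ is $R$ with its $j$th factor omitted. The first bound makes $\int U\mathfrak dT$ vanish in the limit. We may also replace $R_j$ by $1$. Indeed, for $i\ne j$ the integral $\int\eta\,|z-\lambda_i|^{-1}|z-\lambda_j|^{-1}dx$ is at most $\pi$ and tends to zero. Hence, with bounded convergence in $\lambda$ for fixed $n$,

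$$\Gamma(0+)=2\mathrm i\int\tau(x)\frac{\Psi'}{\Psi}(x+\mathrm i0)\,dx=4\pi\sum_j\tau_-(\lambda_j)-\frac{\mathrm i}n\int x\tau\,dx .\tag{7}$$

For bounded $G$ with bounded gradient, (5) now yields

$$\mathbb E\,G\,[\Gamma(0+)-\Gamma(\eta_0)]=\int_0^{\eta_0}\!\!\int\mathbb E\Big[G\,(pT+U\mathcal M^tT)+\frac8\beta TR\sum_j\frac{\partial_jG}{z-\lambda_j}\Big]dx\,d\eta .\tag{8}$$

We build $T$ from the functions

$$A_\theta(\eta)=e^{-2(1-\theta)\eta}\int_0^\infty e^{-s}\Big(\frac s{s+4\eta}\Big)^{2\theta/\beta}ds,\qquad\theta>-\beta/2 .$$

Here $A_\theta(0)=1$, and $e^{-2\theta\eta}A_\theta$ is a multiple of the Whittaker function $W_{-2\theta/\beta,\,1/2}(4\eta)$. Therefore

$$(\partial_\eta-2\theta)^2A_\theta=\Big(4+\frac{8\theta}{\beta\eta}\Big)A_\theta .\tag{9}$$

**Lemma 1.** *Let $\hat t\ge\sqrt n/2$. Let $\phi(\xi)=\int f(\theta)e^{-2\mathrm i\theta\xi}d\theta$ be real, with $f$ smooth, supported in $|\theta|\le1-\varepsilon/2$, and $\|f\|_{C^4}\le C$. For real $G$ as above,*

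$$\Big|\mathbb E\,G\Big(\sum_j\phi(\xi_j)-\frac1\pi\int\phi\Big)\Big|\le C\,\frac{\mathbb E|G|}{\hat t}+C\,\mathbb E\sum_j\frac{|\partial_{\xi_j}G|}{1+|\xi_j|}.$$

*Proof.* Let $\tilde f$ be $f$ times a smooth cutoff that equals $1$ for $\theta\ge-\beta/8$ and $0$ for $\theta\le-\beta/4$. Take $T=\int\tilde f(\theta)e^{-2\mathrm i\theta\xi}A_\theta(\kappa_0\eta)\,d\theta$. Integration by parts in $\theta$ gives $|T|\le C(1+|\xi|)^{-4}e^{-c\kappa_0\eta}$. By (9) and (3),

$$\mathcal M^tT=(p-4\kappa_0^2)T,\qquad |p-4\kappa_0^2|\le C\kappa_0^2(1+|\xi|+\kappa_0\eta)^2/\hat t .$$

Since $A_0=e^{-2\eta}$, we have $\iint4\kappa_0^2T\,dx\,d\eta=2\int\phi\,d\xi$. Also $2\operatorname{Re}\tau_-=\phi$, and $\int x\tau\,dx$ is real. Let $\eta_0\to\infty$ in (8) and take real parts. The gradient term is bounded as stated because $1/|z-\lambda_j|$ is locally integrable in the plane. ∎

### 2.3. Decay of correlations

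For real $\varphi$ supported in $[-1,1]$, define $D_\varphi(t)=\sum_j\varphi(t-y_j)-\int\varphi$.

**Proposition 2.** *Suppose $\|\varphi\|_{C^1}\le1$, $\hat t,\hat t'\ge\sqrt n/2$, and $L=|t-t'|\le2\min(\hat t,\hat t')$. Then*

$$\mathbb E\,D_\varphi(t)D_\varphi(t')\prec(1+L)^{-\min(1,4/\beta)} .$$

*Proof.* Lemma 1 handles the frequencies below that of the mean spacing. For the others we use a complex translation, an idea of McBryan and Spencer [15].

By (2) we may assume $L\ge K^5$. Let $\xi,\xi'$ be the local coordinates at $t,t'$. Put $\phi(\xi)=\varphi(-\xi/\pi)$ and $Y(s)=\sum_j\phi(\xi_j-s)-\pi^{-1}\int\phi$, and define $Y'(s')$ likewise. On $\mathcal G_3$ we have $D_\varphi(t)=Y(0)+O(K/\hat t)$. It thus suffices to bound $H(0,0)$, where $H(s,s')=\mathbb E\,Y(s)Y'(s')$.

Set

$$\Lambda=\log\frac L{K^3},\qquad h(\xi)=\int_{K^2}^{L/K}\chi(\xi/u)\frac{du}u,\qquad v=\frac{s\,h(\xi)}{\Lambda\kappa_0}+\frac{s'h(\xi')}{\Lambda\kappa_0'} .$$

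For real $|s|,|s'|\le K$, the map $x+v(x)$ translates $\xi$ by $s$ on $|\xi|\le3K^2$, and likewise for $\xi'$. It moves each $y_j$ by less than $K$. By (4), $H$ differs negligibly on this square from

$$\tilde H(s,s')=\mathbb E\big[\mathbf 1_{\mathcal G_2}Y(0)Y'(0)J_v\big].$$

This function is analytic in each variable on the rectangle $|\operatorname{Re}s|\le K$, $|\operatorname{Im}s|\le2\Lambda/\beta$.

To bound it, let $\mathcal Q(a,b)=\big(\frac{h(a)-h(b)}{a-b}\big)^2$. This kernel vanishes unless $\min(|a|,|b|)\le4L/K$, and

$$\mathcal Q+(K^2+|b|)\,|\partial_b\mathcal Q|\le C\Lambda^2(K^2+|a|+|b|)^{-2}.$$

By (2), replacing $\sum_{i,j}\mathcal Q(\xi_i,\xi_j)$ by an integral against the semicircle density costs $O(\Lambda^2/K)$. By (3), replacing that density by $1/\pi$ costs $O(\Lambda^2K^{-1/2})$. Now $\hat h(\omega)=|\omega|^{-1}\int_{K^2|\omega|}^{L|\omega|/K}\hat\chi$ and $\int_0^\infty\hat\chi=\pi$. Plancherel's formula therefore gives, on $\mathcal G_2$,

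$$\sum_{i,j}\mathcal Q(\xi_i,\xi_j)=\frac1{\pi^2}\int|\omega||\hat h(\omega)|^2d\omega+o(1)=2\Lambda+O(1).$$

Since $q_{ij}$ and $v'$ are $O(1/K)$, (4) implies

$$\log\frac{|J_v|}{J_{\operatorname{Re}v}}\le\Big(1+\frac CK\Big)\frac\beta2\sum_{i<j}(\operatorname{Im}q_{ij})^2+\sum_j(\operatorname{Im}v'(\lambda_j))^2+\frac\beta{4n}\sum_j(\operatorname{Im}v_j)^2 .$$

The last two sums are $o(1)$. So is the cross term between the two bumps, which involves $O(L^2/K^2)$ pairs of size $O(\Lambda^2/L^2)$. Each bump contributes at most $2\Lambda/\beta+O(1)$. As $\mathbb EJ_{\operatorname{Re}v}=1$, we obtain

$$|\tilde H|\le CK^2e^{4\Lambda/\beta}.\tag{10}$$

Choose a real even $b_0$ with $b_0(0)=1$ and $\hat b_0\in C_c^\infty(-\varepsilon,\varepsilon)$, and put

$$\Pi f=\int_{-K}^Kb_0(s)\frac{\sin((2-2\varepsilon)s)}{\pi s}f(s)\,ds .$$

For $f$ analytic on the rectangle, split the sine into two exponentials and push their contours to opposite sides. The residue at zero is $f(0)$. Thus, for every $D$,

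$$|f(0)-\Pi f|\le C_D\big(e^{-(2-3\varepsilon)2\Lambda/\beta}+K^{-D}\big)\sup|f| .$$

Applying this in both variables and using (10) gives $(\delta_0-\Pi)^{\otimes2}H\prec L^{-4/\beta}$.

Each remaining term of $H(0,0)$ contains $\Pi$ in at least one variable, say $s$. Up to a negligible error, $\Pi Y$ is a statistic covered by Lemma 1. Take $G=Y'(s')$, whose gradient involves only points with $|\xi_j|\ge cL$. These terms are then $O(K/L)$. ∎

## 3. Asymptotic independence for arbitrary β

We prove $d_{n,k}\prec(kn^{-\alpha})^{1/2}$, which gives (1) because $\varepsilon$ is arbitrary. We may assume that $kn^{-\alpha}$ is below a fixed large negative power of $K$. The plan is the usual second-moment method for mixtures, applied after smoothing the sample.

Let $\mathcal B$ be the set of indices in $[\sqrt n,n-\sqrt n]$, and let $N=|\mathcal B|$. At a cost $O(k/\sqrt n)$ in total variation, we take the sampled indices $\mathbf i=(i_1,\dots,i_k)$ independent and uniform on $\mathcal B$. Call $a$ *isolated* if $|i_a-i_b|>10K$ for all $b\ne a$. All $a$ are isolated except with probability $O(Kk^2/n)$. Write $\chi_a(x)=\chi((F(x)-i_a)/K)$ and $\kappa_a=\kappa(F^{-1}(i_a))\ge cn^{-1/6}$.

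### 3.1. The trace normalization

Suppose $v=\sum v_a$, where the sum is over isolated $a$, each $v_a$ is supported in $\operatorname{supp}\chi_a$, and $\kappa_a|v_a|+|v_a'|\le\sigma_a\le c$. Complex values are allowed. Then on $\mathcal G_3$

$$|\log J_v|\le CK^2\sum_a\sigma_a .\tag{11}$$

To see this, expand the logarithms in (4). For each $a$, the pairs within distance $100K/\kappa_a$ that meet its support number $O(K^2)$, and each contributes $O(\sigma_a)$. The other linear pair terms combine with the Gaussian weight into

$$\beta\sum_iv_a(\lambda_i)\Big[\sum_{j:\,|\lambda_i-\lambda_j|>100K/\kappa_a}\frac1{\lambda_i-\lambda_j}-\frac{\lambda_i}{2n}\Big].$$

The bracket is $O(\kappa_a)$, by (2), (3) and $\mathrm{p.v.}\int\rho(u)(x-u)^{-1}du=x/2n$. The factors $1+v'$ contribute $O(K\sigma_a)$. The quadratic remainders are $O(K^2\sum\sigma_a^2)$, since each pair meets at most two supports. This proves (11).

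Let $\Theta=\prod_j\vartheta((y_j-j)/K)$, where $\vartheta$ is smooth and $\mathbf 1_{[-1,1]}\le\vartheta\le\mathbf 1_{[-2,2]}$. Define

$$W=e^{-n^3(r^2-1)^2},\qquad Z=\mathbb E[\Theta W]\asymp n^{-1/2},\qquad \nu=Z^{-1}\Theta W\mu .$$

We claim that, when all $a$ are isolated,

$$d_{\rm TV}\big(\mathrm{Law}_\mu(\lambda_{\mathbf i}/r),\ \mathrm{Law}_\nu(\lambda_{\mathbf i})\big)\le CK^2k/\sqrt n .\tag{12}$$

Take $V_j=\lambda_j\sum_a\chi_a(\lambda_j)$ and $\gamma=V\cdot\nabla\log r$. On $\mathcal G_2$ we have

$$\gamma=O(Kk/n),\qquad V\cdot\nabla\gamma=O(Kk),\qquad V\cdot\nabla\Theta=O(nk),\qquad \operatorname{div}V=O(K^2nk),$$

the last bound by (11). The field $V/(1-\gamma)$ acts on $\lambda_{\mathbf i}/r$ exactly as a dilation. Integration by parts therefore gives

$$\Big|\frac d{ds}\mathbb E\big[\Theta\,G(e^s\lambda_{\mathbf i}/r)\big]\Big|\le CK^2nk\,\|G\|_\infty .$$

The measure $\nu$ differs negligibly from $W\mu/\mathbb EW$. Under the latter, $\lambda/r$ keeps its law and remains independent of $r$, while $\mathbb E|\log r|\le Cn^{-3/2}$. This proves (12).

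It remains to show that, under $\nu$, the vector $y_{\mathbf i}$ is nearly uniform on $[0,n]^k$.

### 3.2. Smoothing the sample

Let $\nu_{\mathbf i}$ be the law of $y_{\mathbf i}$ for fixed $\mathbf i$, and let $M=\lceil4/\varepsilon\rceil$. For a nonempty set $\mathcal S$ of isolated $a$, we show that

$$\Big\|\prod_{a\in\mathcal S}\partial_a^M\nu_{\mathbf i}\Big\|_1\le Z^{-1}(CK^{2M})^{|\mathcal S|},\tag{13}$$

where $\|\cdot\|_1$ is the total mass norm of a signed measure.

Use (4) with $v_a(x)=F^{-1}(F(x)+s_a\chi_a(x))-x$ on $\operatorname{supp}\chi_a$, for $a\in\mathcal S$. For small real $s$,

$$\mathbb E[G(y_{\mathbf i}-s)\,\Theta W]=\mathbb E\big[G(y_{\mathbf i})\,(\Theta W)(\lambda+v)\,J_v\big].$$

The factor $\Theta(\lambda+v)$ is a product of functions of one $s_a$ each, with bounded derivatives up to order $M$. The factor $W(\lambda+v)J_v$ is analytic on $|s_a|\le K^{-2}$. There $|J_v|\le C^{|\mathcal S|}$ by (11). Also $|\operatorname{Im}r^2|\le C|\mathcal S|n^{-11/6}$, so $|W|\le\exp(C|\mathcal S|^2n^{-2/3})\le C^{|\mathcal S|}$. Cauchy's estimates give (13).

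Choose a smooth even signed kernel $\varphi_0$, supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,M-1$. Put $\varphi(y)=K^3\varphi_0(K^3y)$, and let $\mathcal C_a$ be convolution with $\varphi$ in coordinate $a$. Taylor's formula and (13) give

$$\Big\|\prod_{a\in\mathcal S}(\mathcal C_a-1)\nu_{\mathbf i}\Big\|_1\le Z^{-1}(CK^{-M})^{|\mathcal S|}\le n^{-3|\mathcal S|}.$$

Let $\mathsf c$ count the indices that lie within $10K$ of an earlier one. At most $2\mathsf c$ indices are not isolated. Expand $\mathcal C_a=1+(\mathcal C_a-1)$ over the isolated ones. This bounds $\|\prod_a\mathcal C_a\nu_{\mathbf i}-\nu_{\mathbf i}\|_1$ by $2kn^{-3}$ if $\mathsf c=0$, and by $3\|\varphi_0\|_1^{2\mathsf c}$ otherwise. Revealing the indices one at a time gives $\mathbb E\,C^{\mathsf c}\le(1+C'Kk/n)^k$.

After averaging over $\mathbf i$, the law of $y_{\mathbf i}$ is therefore within $O(Kk^2/n)$ of the signed density

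$$\tilde P(t_1,\dots,t_k)=\mathbb E_\nu\prod_{a=1}^k\frac1N\sum_{i\in\mathcal B}\varphi(t_a-y_i).$$

This density has mass one and is supported in $[0,n]^k$. By Cauchy–Schwarz,

$$\|\tilde P-n^{-k}\|_1^2\le\mathbb E_{\nu\otimes\nu}\Big(\frac{nS}{N^2}\Big)^k-1,\qquad S=\sum_{i,j\in\mathcal B}\psi(y_i-y'_j),\qquad\psi=\varphi*\varphi .\tag{14}$$

From now on in this section, a prime on a random quantity refers to an independent spectrum.

### 3.3. The overlap of two spectra

Equation (14) requires an exponential moment of $S$, whereas Proposition 2 supplies only a second moment. The next two lemmas close this gap.

Partition $\mathcal B$ into $O(\log n)$ *blocks*. A block is an interval of $\mathcal B$ whose cardinality is a power of two and does not exceed its distance from $\{0,n\}$. For a block $B$ put

$$[u]_B^2=\sum_{i\ne j\in B}\frac{(u_i-u_j)^2}{(i-j)^2},$$

and let $\mu_2=\mu(\,\cdot\mid\mathcal G_2)$.

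**Lemma 3.** *Let $\mathcal A\subset\mathcal G_2$ and $t\ge1$. Outside a set of $\mu_2$-measure $e^{-K^2t^2}/\mu_2(\mathcal A)$, there is $\lambda^0\in\mathcal A$ with $[y-y^0]_B\le CK^2t$. The same holds for pairs of spectra under $\mu_2^{\otimes2}$.*

*Proof.* Let $\kappa_B$ be a value of $\kappa\circ F^{-1}$ on $B$; all such values are comparable. On $\mathcal G_2$ we have $|\lambda_i-\lambda_j|\le CK|i-j|/\kappa_B$ for $i,j\in B$. So the Hessian of $-\log\mu_2$ dominates the Euclidean form

$$\|v\|^2=cK^{-2}\kappa_B^2[v]_B^2+\frac{\beta}{2n}|v|^2 .$$

The support is convex. The Prékopa–Leindler inequality then gives $\int e^{\operatorname{dist}(\lambda,\mathcal A)^2/4}d\mu_2\le1/\mu_2(\mathcal A)$, with the distance taken in this norm [16]. The same is true of the product measure.

Put $v=\lambda-\lambda^0$ and $u=y-y^0$. The mean value theorem gives $u_i=\rho_iv_i$, with $\rho_i\asymp\kappa_B$ and $|\rho_i/\rho_j-1|\le CK|i-j|/|B|$. Hence

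$$u_i-u_j=\rho_i(v_i-v_j)+O(K^2|i-j|/|B|),$$

so $[u]_B\le CK\|v\|+CK^2$. Markov's inequality finishes the proof. ∎

**Lemma 4.** *Let $q_i$, $i\in B$, be $C^1$ functions on $[-8K,8K]$, and put $Q_I=\sum_{i\in I}q_i$. For every $u\in[-8K,8K]^B$,*

$$\Big|\sum_{i\in B}q_i(u_i)\Big|\le\|Q_B\|_\infty+[u]_B\Big(\sum_{I\subset B\ \rm dyadic}\|\partial Q_I\|_\infty^2\Big)^{1/2}.$$

*Proof.* Let $u_I$ be the average of $u$ on $I$. Let $I^+$ be the dyadic parent of $I$, and $I^*$ its sibling. Telescoping gives

$$\sum_iq_i(u_i)=Q_B(u_B)+\sum_{I\ne B}\big(Q_I(u_I)-Q_I(u_{I^+})\big).$$

By Jensen's inequality, $(u_I-u_{I^+})^2\le\sum_{i\in I,\,j\in I^*}(u_i-u_j)^2/(i-j)^2$. Each ordered pair $(i,j)$ occurs for exactly one $I$. Cauchy–Schwarz gives the claim. ∎

For a pair of spectra in $\mathcal G_2^2$, take $q_i(s)=\sum_{j=1}^n\psi(y_i-y'_j+s)-1$. Identify $I$ with a real interval of length $|I|$. Except within $3K$ of its endpoints, $\sum_{i\in I}\varphi(t-y_i)=\mathbf 1_I(t)(1+D_\varphi(t))$. Also, by (2), integrals of $D_{\varphi^{(l)}}$ over $I$ and its translates are $\prec1$. Thus, for $l=0,1,2$,

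$$\partial^lQ_I(s)-\int_ID_\varphi(t)\,D'_{\varphi^{(l)}}(t+s)\,dt\prec1 .$$

Independence of the two spectra and Proposition 2 give

$$\mathbb E_{\mu_2^{\otimes2}}|\partial^lQ_I(s)|^2\prec\iint_{I^2}(1+|t_1-t_2|)^{-2\alpha}dt_1\,dt_2\prec|I|^{2-2\alpha}.$$

The one-dimensional Sobolev inequality gives the same bound for $\mathbb E\|Q_I\|_\infty^2$ and $\mathbb E\|\partial Q_I\|_\infty^2$. Since $\alpha\le1/2$, we have $\sum_I|I|^{2-2\alpha}\prec n^{2-2\alpha}$. So there is a set $\mathcal A$ of pairs, of measure at least $1/2$, on which

$$\|Q_B\|_\infty^2+\sum_I\|\partial Q_I\|_\infty^2\prec n^{2-2\alpha}.$$

Write an arbitrary pair in $\mathcal G_2^2$ as $y=y^0+u$, $y'=y'^0+u'$, with the base pair in $\mathcal A$. Only terms with $|i-j|\le CK$ contribute to $S_B=\sum_{i,j\in B}\psi(y_i-y'_j)$. Replacing $u'_j$ by $u'_i$ in these terms costs $\prec\sqrt n\,[u']_B$. Extending the sum over $j$ to all indices costs $\prec1$. What remains is $|B|+\sum_iq_i(u_i-u'_i)$, with $q_i$ formed from the base pair. Lemma 4 yields

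$$S_B-|B|\prec n^{1-\alpha}\big(1+[u]_B+[u']_B\big).$$

Terms of $S$ that join different blocks contribute $\prec1$. Now apply Lemma 3 to each block and use $\nu\le C\sqrt n\,\mu_2$. For some $C_0=C_0(\beta)$ and all $t\ge1$,

$$\nu^{\otimes2}\big(|S-N|>K^{C_0}n^{1-\alpha}t\big)\le e^{-t^2}.$$

Finally, $|nS/N^2|^k\le\exp\big(Ck(|S-N|+\sqrt n)/n\big)$. The right side of (14) is therefore $\prec kn^{-\alpha}$. All earlier errors were $\prec k/\sqrt n$. The map $y\mapsto(F^{-1}(y)/n)^2$ sends the uniform law to MP, so (1) follows.

## 4. Samples above the threshold

Since $d_{n,k}$ increases with $k$, it suffices to construct tests for $k$ just above $n^{1/2}$ and, when $\beta>8$, just above $n^{4/\beta}$.

### 4.1. Arbitrary β

Let $k=\lceil K^2\sqrt n\rceil$. Divide $[0,\infty)$ into $n_0=\lfloor n/K^3\rfloor$ intervals of equal MP mass, and put $\ell=n/n_0$. Let $\mathcal N$ count the pairs of sampled values that lie in a common interval.

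Under $\mathrm{MP}^{\otimes k}$, a given pair does so with probability $\ell/n$. For a spectrum in $\mathcal G_1\cap\{|r-1|\le K/n\}$, the intervals contain $N_l=\ell+O(K)$ of the $n$ values. The probability is then

$$\frac{\sum_lN_l(N_l-1)}{n(n-1)}=\frac{n\ell-n+\sum_l(N_l-\ell)^2}{n(n-1)}=\frac\ell n-\frac{1+o(1)}n .$$

The two means of $\mathcal N$ thus differ by $(1+o(1))K^4/2$.

The sample counts $C_l$ are multinomial in the first case, and conditionally multivariate hypergeometric in the second. Both laws are negatively associated [17]. As $k\ell\le n$, in both cases

$$\operatorname{Var}\mathcal N\le\sum_l\mathbb E\binom{C_l}2^2\le\frac{Ck^2\ell}n\le CK^7 .$$

Chebyshev's inequality gives $d_{n,k}\to1$.

### 4.2. Density oscillations for β > 6

Fix a nonzero smooth $g\ge0$ supported in $[0.61,0.64]$, and put $\tau(x)=g(F(x)/n)e^{-2\pi\mathrm iF(x)}$. We show that, for $\beta>6$,

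$$\Big|\mathbb E\sum_j\tau(\lambda_j)\Big|\ge c\,n^{1-2/\beta}.\tag{15}$$

For even $\beta$ this order of magnitude agrees with [5].

Use (8) with $G=1$, $\eta_0=n^{1/3}$ and $T=\tau(x)A_1(\kappa(x)\eta)$. The functions $A_1$, $\eta A_1'$ and $\eta A_1''$ are bounded. By (9), the only terms surviving in $\mathcal M^tT$ come from $p-4\kappa^2$ and from derivatives of the slowly varying amplitudes. Hence $|\mathcal M^tT|\le C(\eta+1/\eta)/n$.

By (6), $\int_{\operatorname{supp}\tau}|U|\,dx\le Cn\min(1,\eta\log(n/\eta))$. So $\iint|U\mathcal M^tT|=O(\eta_0^2)$. Integration by parts against the phase of $\tau$ gives

$$\iint pT=O(\eta_0),\qquad \frac1n\int x\tau=O(1),\qquad \tau_-=\tau+O(n^{-2}).$$

At $\eta=\eta_0$ we have $\mathfrak dT=-2\mathrm i\kappa T+O(1/\eta_0)$ and $\int\kappa T\,dx=O(1)$. On $\mathcal G_1$, (2) gives $\mathfrak dR=2\mathrm i\kappa R+O(K/\eta_0)$. Equations (7) and (8) now become

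$$\mathbb E\sum_j\tau(\lambda_j)=-\int\rho\,\tau\,A_1(\kappa\eta_0)\,\mathbb ER(x,\eta_0)\,dx+O(Kn^{2/3}).\tag{16}$$

We evaluate $\mathbb ER$ with the usual loop equation. Put

$$m(\zeta)=\int\frac{\rho(u)\,du}{\zeta-u},\qquad\Delta(\zeta)=\sum_j\frac1{\zeta-\lambda_j}-m(\zeta),\qquad X=2\operatorname{Re}\int_{\eta_0}^\infty\Delta(x+\mathrm i\eta)\,d\eta .$$

Here $m+1/m=\zeta/n$ and $|m|<1$. Let $\zeta_0=x+\mathrm i\eta_0$. Since $\operatorname{Re}m(x+\mathrm i\eta)=x/2n+O(\eta/n)$,

$$R(x,\eta_0)=\exp\big(2\pi\mathrm iF(x)+\mathrm iX+O(\eta_0^2/n)\big),\qquad \partial_jX=2\operatorname{Im}\frac1{\zeta_0-\lambda_j}.$$

We also have

$$\operatorname{div}\Big(\frac1{\zeta-\lambda_j}\Big)_j=\frac\beta2\big((m-1/m)\Delta+\Delta^2\big)+\Big(\frac\beta2-1\Big)(m'+\Delta').$$

Integrate this against $e^{\mathrm itX}$, with $0\le t\le1$, $\zeta=x\pm\mathrm i\eta$ and $\eta\ge\eta_0$. Writing $\Phi(t)=\mathbb Ee^{\mathrm itX}$ and using (2), we get

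$$(m-1/m)\,\mathbb E[e^{\mathrm itX}\Delta]=-\Phi(t)\Big[\Big(1-\frac2\beta\Big)m'+\frac{2\mathrm it}\beta\,\Xi\Big]+O\Big(\frac{K^2}{\eta_0\eta}\Big),$$

where $\Xi(\zeta)=\int2\operatorname{Im}[(\zeta_0-u)^{-1}]\,(\zeta-u)^{-1}\rho(u)\,du$. These quantities satisfy

$$|\Xi|\le\frac{2\kappa+O(\eta_0/n)}\eta,\qquad|m-1/m|\ge2\sqrt{\kappa^2+\eta^2/4n^2}.$$

Divide by $m-1/m$, integrate over $\eta$, and add the two signs. The result is

$$\Phi'(t)=(\mathrm ib-t\Sigma)\Phi(t)+O(K^3/\eta_0),$$

with

$$b=\Big(1-\frac2\beta\Big)\arg\big(1-m(\zeta_0)^2\big),\qquad\Sigma=-\frac4\beta\operatorname{Re}\int_{\eta_0}^\infty\frac{\Xi\,d\eta}{m-1/m}.$$

The bounds above give $|\Sigma|\le\frac4\beta\log(n/\eta_0)+C$ and $|b|\le\frac\pi2(1-\frac2\beta)$. Hence $\Phi(1)=e^{\mathrm ib-\Sigma/2}(1+o(1))$, and

$$\operatorname{Re}\big(e^{-2\pi\mathrm iF}\,\mathbb ER\big)\ge c\,(\eta_0/n)^{2/\beta}.$$

Since $A_1(\kappa\eta_0)\ge c\,\eta_0^{-2/\beta}$ and $1-2/\beta>2/3$, equation (16) proves (15).

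By reflection symmetry, (15) says $|\mathbb E\,\tau(nr\sqrt{w_1})|\ge cn^{-2/\beta}$, where $r$ is independent of $w_1$. If $w_1$ is replaced by an MP variable, this expectation is $O(1/n)$. So $d_{n,1}\ge cn^{-2/\beta}$, which matches (1) for $\beta\ge8$.

### 4.3. Ensembles with β > 8

A test needs an oscillation that is present with high probability and survives the loss of signs. Let $B\subset[0.6n,0.7n]$ be a block containing $[0.605n,0.645n]$. For $i\in B$ put

$$e_i=e^{-2\pi\mathrm iF(\lambda_i)},\qquad f_i=e_i+e^{-2\pi\mathrm iF(-\lambda_{n+1-i})},\qquad N_*=n^{1/2-2/\beta}.$$

Define $\|e\|_\sharp=\max_I|I|^{-1/2}|\sum_{i\in I}e_i|$, the maximum being over all subintervals of $B$. By Abel summation, multiplication by a sequence increases this norm by a factor at most its supremum plus its total variation.

*The oscillation is typical.* By (15), the event $\mathcal A=\{|\sum_{i\in B}g(i/n)e_i|\ge cn^{1-2/\beta}\}$ has $\mu_2$-probability at least $cn^{-2/\beta}$. By Lemma 3, outside a negligible event there is $\lambda^0\in\mathcal A$ with $[y^0-y]_B\le CK^2$. Apply Lemma 4 to $q_i(s)=g(i/n)e_ie^{-2\pi\mathrm is}$ and $u=y^0-y$. It gives $cn^{1-2/\beta}\le CK^2\sqrt{n\log n}\,\|e\|_\sharp$, and so

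$$\|e\|_\sharp\ge K^{-3}N_* .\tag{17}$$

*It survives the loss of signs.* Let $f^s$ be the sequence $f$ after all eigenvalues are translated by $s$. Put $\kappa_i=\kappa(F^{-1}(i))\in[0.9,1]$. On $\mathcal G_2$, for $|s|\le1$,

$$f^s_i-e^{2\mathrm i\kappa_is}f_i=-2\mathrm i\sin(2\kappa_is)\,e_i+O(K/n).$$

For $1/K\le|s|\le1$ this implies $\|e\|_\sharp\le CK(\|f\|_\sharp+\|f^s\|_\sharp+1)$. Hence two spectra in $\mathcal G_2$ that both satisfy (17) and $\|f\|_\sharp<K^{-5}N_*$ cannot differ by such a translation.

The mean of the $\lambda_j$ is Gaussian with variance $2/\beta$, and is independent of the centred spectrum. Given the centred spectrum, the exceptional values of the mean occupy length at most $2/K$ in each unit interval. Therefore, with probability $1-O(1/K)$, some interval $I\subset B$ satisfies

$$\Big|\sum_{i\in I}f_i\Big|\ge K^{-5}N_*\sqrt{|I|}.\tag{18}$$

Since $|f_i|\le2$, this interval has $\sqrt{|I|}\ge K^{-5}N_*/2$.

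*The test.* Let $k=\lceil K^{14}n^{4/\beta}\rceil$. Consider the functions

$$\phi_{I,\varrho}(w)=\mathbf 1_I(y)\,e^{-2\pi\mathrm iy},\qquad y=F(n\varrho\sqrt w).$$

Here $I\subset[0.5n,0.8n]$ has integer endpoints and length at least $K$, and $\varrho\in n^{-3}\mathbb Z$ satisfies $|\varrho-1|\le2K/n$. There are polynomially many such functions. Reject independence if, for one of them,

$$\Big|\sum_{a=1}^k\phi_{I,\varrho}(w_a)\Big|>3K\big(\sqrt{k|I|/n}+1\big).$$

Each summand has modulus at most one and variance $O(|I|/n)$. This holds under MP, and also conditionally on a spectrum in $\mathcal G_1\cap\{|r-1|\le K/n\}$. Bernstein's inequality remains valid for sampling without replacement [18]. So, outside a negligible event, all these sums lie within $K(\sqrt{k|I|/n}+1)$ of their respective means.

Under MP, the density of $y$ on $I$ has supremum and variation $O(1/n)$. The means are then $O(k/n)$, and rejection has probability $o(1)$.

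For the ensemble, choose $I$ from (18) and let $\varrho$ be the grid point nearest to $r$. By rigidity, $\sum_{j=1}^n\phi_{I,\varrho}(w_j)=\sum_{i\in I}f_i+O(K)$. The conditional mean of the sample sum thus has modulus at least

$$\frac k{2n}K^{-5}N_*\sqrt{|I|}\ \ge\ \tfrac12K^2\sqrt{k|I|/n}.$$

Since $k|I|/n\ge1$, rejection has probability $1-o(1)$. Thus $d_{n,k}\to1$. Together with section 4.1, and with $\varepsilon$ small compared with $\delta$, this completes the proof of the theorem.

## 5. Conclusions

The Marčenko–Pastur limit for one Schmidt-like eigenvalue extends, in total variation, to samples of size up to $n^{\min(1/2,\,4/\beta)-\delta}$. The exponent is optimal for every $\beta>0$. For $\beta\le8$, dependence is first detected through a shortage of nearby pairs. For $\beta>8$, it is detected earlier through oscillations at the mean level spacing.

The argument loses factors $n^{o(1)}$. It does not determine logarithmic corrections to the threshold, or the limit of $d_{n,k}$ when $k$ is proportional to $n^\alpha$.
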